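\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\sE}{\mathsf E}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Av}{Av}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Irrotational weak solutions to QHD]{Irrotational finite energy weak solutions to Quantum Hydrodynamics for arbitrary data}
\author{Claude}
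\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the three dimensional Quantum Hydrodynamics (QHD) system, with Poisson coupling and a linear collision term, in the class of finite energy weak solutions of Antonelli and Marcati. This class includes a generalized irrotationality condition. We prove that every nonzero datum of finite mass and energy has infinitely many global solutions in this class, for every power law pressure. No initial wave function is needed. The energy is $O(t^{-1/2})$ as $t\to0$, this exponent is optimal, and for regular data the energy is locally bounded. The proof combines an explicit subsolution with a convex integration scheme which concentrates the vorticity on lattices of weak vortex lines. We do not obtain the energy inequality.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the system
\begin{equation}\label{QHD}
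\left\{\begin{array}{l}
\partial_t\rho+\diver J=0\\
\partial_tJ+\diver\left(\frac{J\otimes J}{\rho}\right)+\nabla P(\rho)+\rho\nabla V+\alpha J
=\frac{\hbar^2}{2}\rho\nabla\left(\frac{\Delta\sqrt\rho}{\sqrt\rho}\right)\\
-\Delta V=\rho
\end{array}\right.
\end{equation}
in $Q=(0,\infty)\times\R^3$, with $\rho(0)=\rho_0$ and $J(0)=J_0$. It goes back to Madelung \cite{M} and is used to model superfluids and semiconductors. Here $\hbar>0$, $\alpha\ge0$ is the collision frequency, $V$ is the Newtonian potential of $\rho$, and $P(\rho)=\frac{p-1}{p+1}\rho^{\gamma}$ with $\gamma=\frac{p+1}2$. Writing $J=\sqrt\rho\,\Lambda$, the energy is
\[
E(t)=\int_{\R^3}\frac{\hbar^2}2|\nabla\sqrt\rho|^2+\frac12|\Lambda|^2+\frac1\gamma\rho^\gamma+\frac12|\nabla V|^2\dd x .
\]
The evolution equations take the form
\begin{equation}\label{cons}
\partial_t\rho+\diver J=0,\qquad \partial_tJ+\alpha J+\diver\T=0,
\end{equation}
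where
\[
\T=\Lambda\otimes\Lambda+\hbar^2\nabla\sqrt\rho\otimes\nabla\sqrt\rho
+\Big(P(\rho)-\frac{\hbar^2}4\Delta\rho+\frac12|\nabla V|^2\Big)I-\nabla V\otimes\nabla V .
\]
We use the notion of solution introduced by Antonelli and Marcati \cite{AM1}, with the integrability taken global in space.

\begin{defn}\label{def:fews}
A pair $(\rho,J)$, $J=\sqrt\rho\,\Lambda$, is a global \emph{finite energy weak solution} (FEWS) if
\begin{itemize}
\item $\sqrt\rho\in L^2_{loc}([0,\infty);H^1)$, $\Lambda\in L^2_{loc}([0,\infty);L^2)$ and $E\in L^1_{loc}([0,\infty))$;
\item \eqref{cons} holds with data $(\rho_0,J_0)$ against test functions in $C_c^\infty([0,\infty)\times\R^3)$;
\item for a.e.\ $t$ the \emph{generalized irrotationality condition}
\begin{equation}\label{irr}
\nabla\wedge J=2\nabla\sqrt\rho\wedge\Lambda
\end{equation}
holds in the sense of distributions.
\end{itemize}
\end{defn}

The main theorem of \cite{AM1} asserts that a FEWS exists on every bounded time interval when
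\begin{equation}\label{wave}
\rho_0=|\psi_0|^2,\qquad J_0=\hbar\,\mathrm{Im}(\overline{\psi_0}\nabla\psi_0),\qquad\psi_0\in H^1(\R^3).
\end{equation}
It is stated for $1\le p\le5$, and its estimates use $p<5$. Both restrictions come from the underlying Schr\"odinger equation, on which \cite{AM2,A,Y} also rely. Hypothesis \eqref{wave} has been replaced by hydrodynamic conditions in cases where a wave function can be reconstructed: one space dimension \cite{AMZ1}, and radial data or quantized point vortices \cite{AMZ2}. For the collisional system with positive density in one and two dimensions, see \cite{AMZ3,Z}.

In another direction, Donatelli, Feireisl and Marcati \cite{DFM} used convex integration to obtain infinitely many weak solutions on the torus for smooth data. Their solutions are not required to satisfy \eqref{irr}. Markowich and Sierra \cite{MS} proved non-uniqueness through the nodal domains of wave functions.

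We keep \eqref{irr} and remove both restrictions. Our only assumption is that the mass and the energy are finite:
\begin{equation}\label{data}
0\not\equiv\sqrt{\rho_0}\in H^1\cap L^{p+1}(\R^3),\qquad J_0=\sqrt{\rho_0}\,\Lambda_0,\qquad\Lambda_0\in L^2(\R^3).
\end{equation}

\begin{thm}[Main Theorem]\label{main}
Let $1\le p<\infty$ and $\alpha\ge0$.
\begin{enumerate}
\item[(i)] Every datum \eqref{data} has infinitely many global FEWS which conserve mass, satisfy $\rho>0$ a.e.\ in $Q$, and obey
\[
E(t)\le C_T\,t^{-1/2}\qquad\text{for a.e. }t\in(0,T),\text{ for each }T<\infty .
\]
\item[(ii)] If the datum is given by \eqref{wave} with $0\ne\psi_0\in H^4(\R^3)$, the same holds with $E(t)\le C_T$.
\item[(iii)] The exponent in \textup{(i)} is optimal. There is a continuous, compactly supported datum \eqref{data} for which no FEWS satisfies $E(t)=O(t^{-\theta})$ as $t\to0$ with $\theta<1/2$.
\end{enumerate}
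\end{thm}

For $p\le5$ every nonzero datum \eqref{wave} satisfies \eqref{data}. Thus (i) contains the existence statement of \cite{AM1}, and shows that uniqueness fails in that class for each such datum. Since $\rho>0$ a.e., we make no use of the freedom to choose $\Lambda$ in the vacuum.

\begin{rem}
Our solutions are not claimed to satisfy the energy inequality, which is not part of Definition \ref{def:fews}. By (iii) it cannot hold for all data \eqref{data}. We do not decide whether it can be achieved for all data which themselves satisfy \eqref{irr}. For $\alpha=0$ and $p<5$, the solution given by the Schr\"odinger flow in \cite{AM1} conserves energy, and in this respect it is better than ours.
\end{rem}

\begin{rem}
For $\alpha>0$, the updating lemma in Section 3 of the arXiv version of \cite{AM1} replaces $e^{i\theta}\sqrt\rho$, $\theta\in[0,2\pi)$, by $e^{i(1-\tau)\theta}\sqrt\rho$. Near a vortex line the latter function jumps across a surface, so it is not in $H^1$. This reflects the fact that collisions make circulations decay, whereas a wave function quantizes them. We use no result of \cite{AM1}, so Theorem \ref{main} also gives an independent proof of the existence statement in the presence of vortices.
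\end{rem}

The proof follows the general plan of De Lellis and Sz\'ekelyhidi \cite{DS}, in the form used by Wiedemann \cite{W} for the Euler equations: one finds a subsolution with the given data and then removes its defect. Our subsolutions have two defects, a Reynolds stress $R$ and the weighted vorticity $\Omega=\rho\,\nabla\wedge(J/\rho)$. They are tied by the condition $R>\frac\hbar2|\Omega|I$. We remove $\Omega$ by lattices of weak vortex lines, in the spirit of Feynman's picture of a rotating superfluid \cite{F}. We remove $R$ by thin beams of dispersive waves, whose geometry is that of concentrated Mikado flows \cite{DaS,MoS}.

On $\R^3$ one cannot make $R$ positive by adding a constant, and the datum may have a very irregular vacuum set. The first subsolution therefore needs a separate construction, given in Sections \ref{s:dec} and \ref{s:sub}. Section \ref{s:pert} contains the perturbation step, and Section \ref{s:conv} completes the proof.

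\section{Preliminaries and Notations}
\subsection{Notations}
We put $\kappa=\hbar/2$, $\langle z\rangle=(1+|z|^2)^{1/2}$, and $k_r(x)=r^{-3}k(x/r)$ for a kernel $k$. The symbol $\nabla$ acts in space and a dot denotes $\partial_t$. We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ if also $Y\lesssim X$.

Symmetric matrices are ordered as quadratic forms. A symmetric matrix field $R$ is \emph{lower semicontinuous} (l.s.c.) if $(t,x,e)\mapsto R(t,x)e\cdot e\in(-\infty,\infty]$ is. In that case, if $R$ is finite at a point $z_0$ and $\eps>0$, then $R\ge R(z_0)-\eps I$ near $z_0$.

\subsection{A Sobolev inequality}
\begin{thm}[Nguyen \cite{N}]\label{nguyen}
For $f\in H^1(\R^3)$ and $\delta>0$,
\[
\iint_{|f(y)-f(y')|>\delta}\frac{\delta^2}{|y-y'|^5}\dd y\dd y'\lesssim\|\nabla f\|_{L^2}^2 .
\]
\end{thm}

\subsection{The Coulomb stress}
Following Irving and Kirkwood \cite{IK}, let
\[
\Sigma[\rho](x)=\frac1{8\pi}\int_{\R^3}\int_0^1\frac{h\otimes h}{|h|^3}\,\rho(x+\theta h)\,\rho(x-(1-\theta)h)\dd\theta\dd h .
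\]
This matrix is nonnegative and increases with $\rho\ge0$. For a test field $\zeta$,
\[
\int\Sigma[\rho]:\nabla\zeta=\frac1{8\pi}\iint\frac{(x-x')\cdot(\zeta(x)-\zeta(x'))}{|x-x'|^3}\rho(x)\rho(x')\dd x\dd x' .
\]
Hence $\diver\Sigma[\rho]=\rho\nabla V$. Also $\int\tr\Sigma[\rho]=\frac12\int\rho V=\frac12\int|\nabla V|^2$.

\subsection{Blobs}
Let $H=c\,e^{-\langle z\rangle}$, $G=H/\langle z\rangle$ and $\Pi=c'e^{-\langle z\rangle/2}$, normalized by $\int G=\int\Pi=1$. Then
\begin{equation}\label{ker}
\nabla H=-zG,\qquad\int(z\otimes z\,G-HI)\dd z=0,\qquad|\nabla\log G|,\ |\nabla\log H|\le\tfrac32 .
\end{equation}
Any derivative of $G$ or $H$, multiplied by a polynomial, is $O(\Pi)$.

Take $y\in\R^3$, a unit vector $e$, a radius $r(t)>0$ and a displacement $\xi(t)\in\R$. Put $z=(x-y-\xi e)/r$ and $v=\dot\xi e+\dot rz$. The associated \emph{blob} is
\begin{equation}\label{blob}
\begin{gathered}
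\varrho=r^{-3}G(z),\qquad \mathsf j=\varrho v,\\
\mathsf s=\varrho\,v\otimes v+r\ddot r\,r^{-3}H(z)I+\xi\ddot\xi\,e\otimes e\int_0^1G_r(x-y-\theta\xi e)\dd\theta .
\end{gathered}
\end{equation}
We have $\partial_t\mathsf j+\diver(\varrho v\otimes v)=\varrho(\ddot\xi e+\ddot rz)$. The last two terms of $\mathsf s$ have divergences $-\ddot rz\varrho$ and $\ddot\xi e\,(G_r(x-y)-\varrho)$. Therefore
\begin{equation}\label{blobeq}
\partial_t\varrho+\diver\mathsf j=0,\qquad\partial_t\mathsf j+\diver\mathsf s=\ddot\xi\,e\,G_r(x-y).
\end{equation}

\begin{lemma}\label{force}
Let $\sE$ be a continuous gradient field with $|\sE|\le M$, and let $\bar\sE=G_r*\sE(y)$. Then
\[
G_r(x-y)(\sE(x)-\bar\sE)=\diver(\sigma'+\sigma''),
\]
where $\sigma'$ is symmetric and continuous with $|\sigma'|\lesssim MrH_r(x-y)$, and $\sigma''\ge0$ is continuous for $x\ne y$ with $\int\tr\sigma''\lesssim Mr$.
\end{lemma}
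\begin{proof}
By scaling let $y=0$ and $r=1$. Write $\sE-\bar\sE=\nabla\Theta$ with $\Theta(0)=0$, so that $|\Theta|\le2M|x|$. Put $\hat x=x/|x|$ and $\sigma'=(G\Theta-3MH)I$. Then $\diver\sigma'=G\nabla\Theta+h\hat x$, where
\[
h=\Theta\,\hat x\cdot\nabla G+3M|x|G\in[0,6M|x|G].
\]
Since $\int G\nabla\Theta=0$, we get $\int h\hat x=0$. Hence
\[
\sigma''=\frac{\hat x\otimes\hat x}{|x|^2}\int_{|x|}^\infty h(\lambda\hat x)\lambda^2\dd\lambda
\]
has divergence $-h\hat x$, with no mass at the origin. Finally $\int\tr\sigma''=\int|x|h$.
\end{proof}

\section{Decomposition of the initial density}\label{s:dec}
We shall smooth the datum at the scale $\ell=\sqrt t$. This works only where the density is almost constant at that scale. The rest of the mass will be released at high speed, and in this section we decide when. The constants here do not depend on the small parameter $\eta>0$.

Let $a=\sqrt{\rho_0}$ and $g_0=|\nabla a|+|\Lambda_0|+a^\gamma+a\in L^2$. Let $M_j$ be the one dimensional maximal operator in the direction $e_j$, and let $C_*$ be the norm of $\mathcal M=M_1+M_2+M_3$ on $L^{4/3}$. As in the algorithm of Rubio de Francia \cite{RdF}, set
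\[
g^{3/2}=\sum_{k\ge0}(2C_*)^{-k}\mathcal M^k(g_0^{3/2}).
\]
Then $g_0\le g\in L^2$ and $M_j(g^{3/2})\lesssim g^{3/2}$ a.e. By iteration the same bound holds for the usual maximal operator. In particular $g>0$ a.e.

Let $\bar a(t,x)$ be the mean of $a$ on $B(x,\ell)$. Let $\bar g(t,x)^{3/2}$ be the supremum of the means of $g^{3/2}$ on the balls $B(x,\ell')$, $\ell'\ge\ell$. We write
\[
q=g/a\in[1,\infty],\qquad\beta=\ell q,\qquad\bar\beta=\ell\bar g/\bar a,\qquad[f]=\Pi_\ell*f .
\]
The Sobolev--Poincar\'e inequality on dyadic concentric balls gives
\begin{equation}\label{P1}
[g^{3/2}]^{2/3}\lesssim\bar g,\qquad[\,|a-\bar a|^3]^{1/3}\lesssim\ell\bar g .
\end{equation}
Here and below, barred quantities inside a bracket are frozen at the point where the bracket is evaluated. In the same way, for a.e.\ $y$,
\begin{equation}\label{P2}
\ell\bar g(x)+|\bar a(x)-a(y)|\le C_n\,\ell g(y)\qquad\text{if }|x-y|\le n\ell .
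\end{equation}
By distinguishing $a\le\bar a/2$ from $a>\bar a/2$ we obtain
\begin{equation}\label{P3}
\min(1,\beta)\le2(|a-\bar a|+\ell g)/\bar a,\qquad\text{hence}\qquad[\min(1,\beta)]\lesssim\bar\beta .
\end{equation}

Fix a smooth nonincreasing $\phi$ with $\phi=1$ on $[0,1]$ and $\phi=0$ on $[2,\infty]$. Define
\[
\mu=[1-\phi(\beta/\eta)],\qquad w(t,y)=\phi(\beta/\eta)\exp\Big(-\eta^2\int_0^t\mu(s,y)\frac{\dd s}s\Big),\qquad F=\rho_0w .
\]
The function $F(t)$ is the density not yet released at time $t$. It vanishes for $t\ge4\eta^2$. We have $0\le\mu\le1$ and $\mu(t,x')\le e^{|x-x'|/\ell}\mu(t,x)$. By \eqref{P2}, $\bar\beta\lesssim\beta$ where $\beta$ is small. So \eqref{P3} gives
\begin{equation}\label{mu}
\mu\lesssim\beta/\eta,\qquad 1-w\le1-\phi(\beta/\eta)+C\min(1,\beta).
\end{equation}
Moreover
\begin{equation}\label{rate}
\eta^2\mu F\le-t\,\partial_tF\lesssim\rho_0\,(\mu+1_{\{\beta\ge\eta\}})\,1_{\{\beta\le2\eta\}} .
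\end{equation}

The mass released at time $s$ will have speed of order $s^{-1/2}$. The next lemma says that this costs finite energy.

\begin{lemma}\label{cost}
The measure $\mathrm d\nu=-\partial_sF(s,y)\dd s\dd y$ on $(0,4\eta^2]\times\R^3$ has $y$-marginal $\rho_0$, and $\int s^{-1}\dd\nu<\infty$.
\end{lemma}
\begin{proof}
The first claim holds because $w(0+,y)=1$ for a.e.\ $y$ with $a(y)>0$. For the second we use \eqref{rate}. First,
\[
\iint\rho_01_{\{\beta\ge\eta\}}\dd y\,\frac{\mathrm dt}{t^2}\le\eta^{-2}\|g\|_{L^2}^2 .
\]
Next, $\mu(t,y)\le\int\Pi_\ell(y-y')1_{\{\beta(t,y')\ge\eta\}}\dd y'$. In $\iint\rho_0\mu\,t^{-2}$, the pairs with $a(y)\le4a(y')$ contribute at most $16\eta^{-2}\|g\|_{L^2}^2$. Since $\int_0^\infty\Pi_\ell(h)t^{-2}\dd t=C|h|^{-5}$, the other pairs contribute at most
\[
C\iint_{a(y)>4a(y')}a(y)^2|y-y'|^{-5}\dd y\dd y' .
\]
On the part where $2^k\le a(y)<2^{k+1}$, apply Theorem \ref{nguyen} to $\min((a-2^{k-1})_+,2^{k-1})$ with $\delta=2^{k-2}$. The sum over $k\in\mathbb Z$ is at most $C\|\nabla a\|_{L^2}^2$.
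\end{proof}

We call $(t,x)$ \emph{regular} if $\eps:=\bar\beta+\mu\le\sqrt\eta$ at $(t,x)$.

\begin{lemma}\label{dich}
Let $\eta$ be small. At a regular point,
\begin{equation}\label{reg}
[\,|F-\bar a^2|\,]\lesssim\eps\bar a^2,\qquad[\,|aw-\bar a|^3]^{1/3}\lesssim\eps^{1/3}\bar a,\qquad[F\beta]\lesssim\bar\beta\bar a^2 .
\end{equation}
At every other point,
\begin{equation}\label{irreg}
H_\ell*(\mu F)\ge\tfrac\eta2\,H_\ell*F .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{P3} and \eqref{mu}, $[1-w]\lesssim\eps$. Then \eqref{reg} follows from \eqref{P1}, H\"older's inequality and $F\beta\le\ell ag$.

Now let $(t,x)$ be irregular and put $\mathcal G=\{y:\beta\le2\eta,\ \mu\le\eta\}$. Fix a large absolute constant $n$ and take $\eta$ small in terms of $n$. For a.e.\ $y\in\mathcal G$ and all $x'$ with $|x'-y|\le n\ell$, \eqref{P2} gives $\bar a(x')\ge(1-C_n\eta)a(y)$ and $\eps(x')\le C_n\eta$. So $x'$ is regular, and by \eqref{reg} the mean of $F$ on $B(x',\ell)$ is at least $F(y)/2$.

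In particular $|x-y|>n\ell$. Choose $x'$ on the segment from $y$ to $x$, at distance $n\ell$ from $y$. For $y'\in B(x',\ell)$ we have $H_\ell(x-y)\lesssim e^{-n}H_\ell(x-y')$. Thus
\[
H_\ell(x-y)F(y)\lesssim e^{-n}\ell^{-3}\int_{B(y,(n+1)\ell)}H_\ell(x-y')F(y')\dd y' .
\]
Integrating over $\mathcal G$ gives $H_\ell*(F1_{\mathcal G})\le Cn^3e^{-n}H_\ell*F\le\frac12H_\ell*F$ at $x$. Since $\mu>\eta$ on $\{F>0\}\setminus\mathcal G$, \eqref{irreg} follows.
\end{proof}

\section{Subsolutions without collisions}\label{s:sub}
We now solve the linear conservation laws with a stress that dominates
\[
\cQ(\rho,J)=\frac{|\nabla\rho|\,(|\nabla\rho|+|J|)}\rho+|\nabla^2\rho|+|\nabla J|+\rho^\gamma .
\]
Collisions will be restored by a change of time in Corollary \ref{first}.

\begin{prop}\label{sub}
Assume \eqref{data}. Let $0<T_*\le\infty$ and let $A:[0,T_*)\to[1,\infty)$ be continuous and nondecreasing. There are $\rho>0$, $J$ and a symmetric $S$ on $(0,T_*)\times\R^3$ such that
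\begin{enumerate}
\item[(a)] $\rho,\nabla\rho,\nabla^2\rho,J,\nabla J$ are continuous, $\int\rho(t)=\int\rho_0$, and $S-\vartheta(t)\Sigma[\rho]$ is l.s.c.\ for every continuous $\vartheta$ with $0\le\vartheta\le A$;
\item[(b)] $\partial_t\rho+\diver J=0$ and $\partial_tJ+\diver S=0$ weakly, with data $(\rho_0,J_0)$;
\item[(c)] $S-J\otimes J/\rho\ge A\,\Sigma[\rho]+A\,\cQ(\rho,J)I$;
\item[(d)] $\int\tr S\dd x\le C_Tt^{-1/2}$ for $t\le T<T_*$.
\end{enumerate}
For the data of Theorem \ref{main}\textup{(ii)} one can replace $C_Tt^{-1/2}$ by $C_T$.
\end{prop}

The proof occupies this section. Fix $0<t_1<\min(1,T_*)$. We choose three parameters in this order: $K$ large, then $\eta$ small with $4\eta^2\le t_1$, then $L$ large. Implicit constants may depend on the data, on $p$, $t_1$ and $A(t_1)$, but not on $K,\eta,L$. The constants $C_T$ may depend on all of these.

\subsection{Construction}
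To each label $(s,y)$ of the measure $\nu$ we attach ten blobs with base point $y$ and a common radius. The label is called \emph{slow} while $t<s$, and \emph{fast} when $t>s$. For slow labels $\beta\le2\eta$.

\emph{The radius.} Put $r=\sqrt t$ for $t\le s$. For $t>s$ let $r$ be the continuous extension with
\begin{equation}\label{ode}
\dot r(s+)=L/\sqrt s,\qquad r\ddot r=\mathcal L(t)\,\dot r/\ell,\qquad\mathcal L(t)=LA(t)(1+t)^2 .
\end{equation}
By convexity, for $s<t\le T$,
\begin{equation}\label{rad}
\ell\le r\le t\dot r,\qquad\ddot r\ge\mathcal L(t)t^{-3/2},\qquad L/\sqrt s\le\dot r\le C_T/\sqrt s .
\end{equation}
Only the last bound needs an argument. Let $L'=\mathcal L(T)$ and rescale parabolically so that $s=1$. Then $\ddot r\le L't^{-1/2}\partial_t\log r$. This gives $\dot r\le L'(1+\log r)\le2L'\sqrt r$, hence $r\le(L't)^2$. Integrating the first inequality by parts now bounds $\dot r$ in terms of $L'$ alone.

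\emph{The electric field.} Let $\tilde\rho(t,x)=\int G_r(x-y)\dd\nu$, with potential $\tilde V$. Since $G_r(x)\lesssim(\ell+|x|)^{-3}$ and $\rho_0\in L^1\cap L^3$,
\begin{equation}\label{sup}
\tilde\rho\lesssim\ell^{-1},\qquad|\nabla\tilde V|\lesssim\|\tilde\rho\|_{L^1}^{1/3}\|\tilde\rho\|_{L^\infty}^{2/3}\lesssim t^{-1/3}.
\end{equation}
Put $\sE=-25A(t)\nabla\tilde V$. Let $\bar\sE,\sigma',\sigma''$ be given by Lemma \ref{force}, with $M=CA(t)t^{-1/3}$.

\emph{The displacements.} For $j=1,2,3$ let $\tau_j=b_j/a$, where
\[
b_j(t,y)=K\Big(\int_\R\big(k(t,\lambda)\,g(y+\lambda e_j)\big)^{3/2}\dd\lambda\Big)^{2/3},\qquad k=\frac{t^{7/6}}{1+|\lambda|/(K^3\ell)} .
\]
The point of this choice is that $b_j$ is large with $K$, while $\partial_jb_j$ is not.

\begin{lemma}\label{tube}
For a.e.\ $y$ we have $0\le t\dot b_j\lesssim b_j$, $\ t^2\ddot b_j\simeq b_j$, and
\[
b_j\lesssim K^3t\ell g,\qquad|\partial_jb_j|+t|\partial_j\dot b_j|\lesssim tg,\qquad b_j(t,y)\gtrsim Kt\ell\,\bar g(t,x)\ \text{ if }|x-y|\le\ell .
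\]
\end{lemma}
\begin{proof}
With $\theta=|\lambda|/(K^3\ell+|\lambda|)$ we have $t\dot k/k=\frac76+\frac\theta2$ and
\[
t^2\ddot k/k=(\tfrac76+\tfrac\theta2)(\tfrac16+\tfrac\theta2)-\tfrac14\theta(1-\theta)\in[\tfrac18,2].
\]
Take means and variances with respect to the probability measure proportional to $(kg)^{3/2}\dd\lambda$. Then $\dot b_j/b_j$ is the mean of $\dot k/k$, and $\ddot b_j/b_j$ is the mean of $\ddot k/k$ plus half the variance of $\dot k/k$. This proves the first two claims. The upper bound on $b_j$ follows from $M_j(g^{3/2})\lesssim g^{3/2}$. The bound on the derivatives then follows from $|\partial_\lambda k|+t|\partial_\lambda\dot k|\lesssim k/(K^3\ell)$. For the lower bound, restrict the integral to $|\lambda|\le\ell$ and use \eqref{P2}.
\end{proof}

Define $u$ on $\{a>0\}$ by $\rho_0u=J_0+c_H\nabla\rho_0$, where $c_H=\frac12\int H$. Thus $|u|\lesssim q$. The ten blobs are:
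\begin{itemize}
\item one \emph{at rest}, with $\xi=0$;
\item for each $j$, a \emph{carrier} with $e=e_j$, $\xi(0)=0$, $\dot\xi(0)=10u_j(y)$ and $\ddot\xi=10\bar\sE_j$;
\item for each $j$, a \emph{pair} with $e=e_j$ and $\xi=\pm\sqrt{\tau_j(t,y)}$ for $t\le s$, continued affinely so that $\xi$ is $C^1$ at $t=s$.
\end{itemize}
For $t<s$ these blobs do not depend on $s$. In that range $|\xi|+t|\dot\xi|+t^2|\ddot\xi|$ is $O(\beta\ell)$ for the carriers and $O(\sqrt{\tau_j})$ for the pairs, and $\tau_j\lesssim K^3\beta t$. For $t>s$ we have $|\ddot\xi|\lesssim A(t)t^{-1/3}$, so $|\ddot\xi|\le\ddot r$ by \eqref{rad}. Hence, for $\eta$ small and $L$ large,
\begin{equation}\label{disp}
|\xi|+t|\dot\xi|+t^2|\ddot\xi|\le\ell\quad(t<s),\qquad|\xi|\le r,\ \ |\dot\xi|\le\dot r\quad(t>s).
\end{equation}

\emph{The superposition.} Let $\Av$ denote the mean over the ten blobs. Put
\[
(\rho^{\rm s},J^{\rm s},S^{\rm s})=\int_{s>t}\Av(\varrho,\mathsf j,\mathsf s+\sigma')\dd\nu,\qquad
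(\rho^{\rm f},J^{\rm f},S^{\rm f})=\int_{s<t}\Av(\varrho,\mathsf j,\mathsf s+\sigma')\dd\nu .
\]
The first integral is an integral against $F(t,y)\dd y$. At $t=s$ the distribution $r\ddot r$ has an atom of size $L-\frac12$. These atoms add up to the pressure
\begin{equation}\label{pi}
\pi=(L-\tfrac12)\int\Av H_\ell(x-y-\xi e)\,(-\partial_tF)\dd y\gtrsim\frac{L\eta^2}t\,H_\ell*(\mu F),
\end{equation}
where we used \eqref{rate}. We define $\rho=\rho^{\rm s}+\rho^{\rm f}$, $J=J^{\rm s}+J^{\rm f}$ and
\[
S=S^{\rm s}+\pi I+S^{\rm f}+\int\sigma''\dd\nu+25A\,\Sigma[\tilde\rho].
\]
By \eqref{rad} and Lemma \ref{cost}, dominated convergence applies for $t>0$. So the first three terms of $S$ are continuous, as are $\rho$, $J$ and their spatial derivatives. By \eqref{ker} and \eqref{disp}, $\rho\le5\tilde\rho$. Hence $25A\Sigma[\tilde\rho]-\vartheta\Sigma[\rho]$ is an integral of continuous nonnegative matrices. Setting $\sigma''=0$ at $x=y$, we obtain (a) from Fatou's lemma. The equations in (b) hold for $t>0$ by \eqref{blobeq}, Lemma \ref{force} and the identity $\tilde\rho\,\sE=-25A\diver\Sigma[\tilde\rho]$.

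\subsection{Positivity}
For $i\in\{{\rm s},{\rm f}\}$ put
\[
\cN^i=\ell^{-1}(|\nabla\rho^i|+|J^i|)+|\nabla^2\rho^i|+|\nabla J^i|+(\rho^i)^\gamma .
\]
Since $|\nabla\rho|\lesssim\rho/\ell$, we have $\cQ\le C_0(\cN^{\rm s}+\cN^{\rm f})$ for a constant $C_0$. The map $(\rho,J)\mapsto J\otimes J/\rho$ is subadditive, with the convention $0/0=0$. So (c) follows from the next two lemmas.

\begin{lemma}\label{slow}
$S^{\rm s}+\pi I-J^{\rm s}\otimes J^{\rm s}/\rho^{\rm s}\ge C_0A(t_1)\,\cN^{\rm s}I$.
\end{lemma}
\begin{proof}
Note first that $F^\gamma\le wg^2=F\beta^2/t$. By Jensen's inequality,
\begin{equation}\label{jensen}
t(\rho^{\rm s})^\gamma\lesssim G_\ell*(F\beta^2).
\end{equation}

\emph{Irregular points.} The integral of the terms $\varrho\,v\otimes v$ dominates $J^{\rm s}\otimes J^{\rm s}/\rho^{\rm s}$. By \eqref{disp} and \eqref{jensen}, both $\cN^{\rm s}$ and the other terms of $S^{\rm s}$ are $O(t^{-1}H_\ell*F)$. By \eqref{irreg} and \eqref{pi}, $\pi\gtrsim L\eta^3t^{-1}H_\ell*F$. This suffices for $L$ large.

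\emph{Regular points.} We estimate the quantities
\begin{equation}\label{list}
\ell\nabla\rho^{\rm s},\quad\ell J^{\rm s},\quad t\nabla^2\rho^{\rm s},\quad t\nabla J^{\rm s},\quad tS^{\rm s}.
\end{equation}
As a function of $x-y$, the blob at rest is
\[
\varrho^0=G_\ell,\qquad\mathsf j^0=\frac{(zG)_\ell}{2\ell},\qquad\mathsf s^0=\frac{(z\otimes z\,G-HI)_\ell}{4t}.
\]
If all blobs were at rest and $\sigma'$ were absent, each quantity in \eqref{list} would be the convolution of $F$ with a kernel of size $O(\Pi_\ell)$. By \eqref{ker} these kernels have mean zero, so by \eqref{reg} the result would be $O(\eps\bar a^2)$. The motion of the carriers and the term $\sigma'$ change the kernels by $O(\beta\Pi_\ell)$. By \eqref{reg} they contribute $O(\bar\beta\bar a^2)$.

For the $j$-th pair we have $\xi\dot\xi=\dot\tau_j/2$ and $\dot\xi^2+\xi\ddot\xi=\ddot\tau_j/2$. By Taylor's formula, the mean of its two blobs is
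\begin{gather*}
\varrho^0+\tfrac12\tau_j\partial_j^2\varrho^0,\qquad
\mathsf j^0+\tfrac12\tau_j\partial_j^2\mathsf j^0-\tfrac12\dot\tau_j\,e_j\partial_j\varrho^0,\\
\mathsf s^0+\tfrac12\tau_j\partial_j^2\mathsf s^0-\tfrac12\dot\tau_j\,\partial_j(e_j\otimes\mathsf j^0+\mathsf j^0\otimes e_j)+\tfrac12\ddot\tau_j\,\varrho^0e_j\otimes e_j ,
\end{gather*}
up to remainders. These contribute $O([F\tau_j^2]/t^2)=O(K^6\eta\bar\beta\bar a^2)$ to \eqref{list}. Each term containing $\partial_j$ contributes an expression
\[
t^{-1}(\partial_j\Gamma)_\ell*(aw\,b),\qquad b\in\{b_j,t\dot b_j\},\qquad|\Gamma|+|\nabla\Gamma|\lesssim\Pi .
\]
By Lemma \ref{tube}, \eqref{P1} and \eqref{reg}, replacing $aw$ by the constant $\bar a$ produces an error
\[
O\big(K^3\ell\,[\,|aw-\bar a|g]\big)=O(K^3\eta^{1/6}\bar\beta\bar a^2).
\]
After this replacement we integrate by parts and get
\[
O\big(t^{-1}\ell\bar a\,[\,|\partial_jb|\,]\big)=O(\bar\beta\bar a^2),
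\]
uniformly in $K$. If $\eta$ is small in terms of $K$, all these errors are $O(\bar\beta\bar a^2)$. We conclude that
\[
t\cN^{\rm s}\lesssim\eps\bar a^2,\qquad tS^{\rm s}=\frac t{10}\sum_jG_\ell*(F\ddot\tau_j)\,e_j\otimes e_j+O(\eps\bar a^2).
\]
By \eqref{reg}, the means of $F$ and $aw$ on $B(x,\ell)$ are at least $\bar a^2/2$ and $\bar a/2$. Hence $\rho^{\rm s}\gtrsim\bar a^2$ and $t|J^{\rm s}|^2/\rho^{\rm s}\lesssim\eps^2\bar a^2$. Lemma \ref{tube} gives $tG_\ell*(F\ddot\tau_j)\gtrsim K\bar\beta\bar a^2$, and \eqref{pi} gives $t\pi\gtrsim L\eta^2\mu\bar a^2$. For $L\eta^2\ge K$, the left-hand side in the lemma is therefore at least $(cK-C)\eps\bar a^2t^{-1}I$. This proves the claim for $K$ large.
\end{proof}

\begin{lemma}\label{fast}
$S^{\rm f}-J^{\rm f}\otimes J^{\rm f}/\rho^{\rm f}\ge C_0A(t)\,\cN^{\rm f}I$.
\end{lemma}
\begin{proof}
Put
\[
\mathcal P=\int_{s<t}\frac{\dot r}\ell\,H_r(x-y)\dd\nu,\qquad
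\mathcal V=\int_{s<t}\Av\varrho\Big(v-\frac{J^{\rm f}}{\rho^{\rm f}}\Big)\otimes\Big(v-\frac{J^{\rm f}}{\rho^{\rm f}}\Big)\dd\nu .
\]
The last term of $\mathsf s$ and the term $\sigma'$ are $O(A(t)t^{-1/3}rH_r)$, and $t^{-1/3}r\le(1+t)^2\dot r/\ell$. So by \eqref{ode}, for $L$ large, the left-hand side is at least $\mathcal V+c\mathcal L(t)\mathcal PI$. By \eqref{rad} and \eqref{disp}, all terms of $\cN^{\rm f}$ other than $(\rho^{\rm f})^\gamma$ are $O(\mathcal P)$. If $\gamma\le3$ or $t\ge t_1$, then \eqref{sup} gives
\[
(\rho^{\rm f})^\gamma\lesssim(1+t^{-1})\rho^{\rm f}\lesssim(1+t)\mathcal P ,
\]
and we are done.

Let $\gamma>3$ and $t<t_1$. Put $n_s=-s\,\partial_sF(s,\cdot)$, $\rho_s=G_r*n_s$ and $h_s=s^{-1/(\gamma-1)}$. Where $n_s\ne0$ we have $a^{\gamma-1}\le q\le s^{-1/2}$. Hence $n_s\lesssim h_s$ and $\rho_s\lesssim h_s$. The measure $G(z)n_s(x-rz)\dd z$ has mass $\rho_s$, and it gives mass $O(h_s\delta)$ to any slab of width $\delta$. So its second moment about any plane is at least $c\rho_s^3/h_s^2$. Keeping only the blobs at rest and using $\dot r^2\ge L^2h_s^{\gamma-1}$, we get
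\[
\mathcal V\ge cL^2\,\mathcal I\,I,\qquad\mathcal I=\int_0^th_s^{\gamma-3}\rho_s^3\frac{\dd s}s .
\]
Let $\lambda>0$. Splitting at $h_s=\lambda$ and using H\"older's inequality where $h_s>\lambda$, we find
\[
\rho^{\rm f}\le5\int_0^t\rho_s\frac{\dd s}s\lesssim\lambda+\mathcal I^{1/3}\lambda^{-(\gamma-3)/3}.
\]
The choice $\lambda=\mathcal I^{1/\gamma}$ gives $(\rho^{\rm f})^\gamma\lesssim\mathcal I$, which suffices for $L$ large.
\end{proof}

\subsection{Energy and initial data}
For a fast blob $\int|\mathsf s|\le C_T/s$, which is $\nu$-integrable by Lemma \ref{cost}. The same bound holds for $\sigma'$ and $\sigma''$, for slow and fast labels alike. Since $1/|x|$ is superharmonic and $G$ is radial, $\int\tr\Sigma[\tilde\rho]\le\int\tr\Sigma[\rho_0]$. For a slow blob, \eqref{ker} gives
\[
\int\tr\mathsf s=\dot\xi^2+\xi\ddot\xi\le C_T\beta/t .
\]
By \eqref{mu} and \eqref{rate}, $\int\pi\le C_Tt^{-1}\int\rho_0\beta$. As $\int\rho_0\beta\le\ell\|a\|_{L^2}\|g\|_{L^2}$, (d) follows.

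By (c) and (d), $S$ and $J$ are integrable up to $t=0$. To finish the proof of (b) we identify the weak limits at $t=0$. For each label $r,\xi\to0$, so $\rho(t)\rightharpoonup\rho_0$. Also $\|J^{\rm f}\|_{L^1}\le C_T\int_{s<t}s^{-1/2}\dd\nu\to0$. For a slow label and a test field $\zeta$,
\[
\Av\int\mathsf j\cdot\zeta\dd x=\Av\int G(z)\Big(\dot\xi e+\frac z{2\ell}\Big)\cdot\zeta(y+\xi e+\ell z)\dd z .
\]
In each pair the terms with $\dot\xi$ cancel up to $O(\dot\tau_j)=O(K^3\beta)$. So this expression is bounded by a multiple of $q$, and it tends to $u\cdot\zeta+c_H\diver\zeta$ at $y$. By dominated convergence, $J(t)\rightharpoonup\rho_0u-c_H\nabla\rho_0=J_0$.

\subsection{Regular data}
Let $\psi_0\in H^4$. We repeat the construction with
\[
g^2=Ce^{-|x|}*\sum_{k\le4}|\nabla^k\psi_0|^2,\qquad\bar g=g,\qquad\tau_j=Kt^2q^2 .
\]
By the Sobolev embedding, $g_0\le g\in L^2$ and $|\nabla^2\rho_0|+|\nabla J_0|\le g^2$ for $C$ large. Also $|\nabla g|\le g$. Only the scales $\ell\le2\eta$ matter in Section \ref{s:dec}. At these scales \eqref{P1} and \eqref{P2} remain true, and $[g^4]\lesssim\bar g^4$. Squaring the pointwise bound in \eqref{P3} gives $[\min(1,\beta)^2]\lesssim\bar\beta^2$. Hence, at regular points for the last two bounds,
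\begin{equation}\label{second}
\mu\lesssim\beta^2/\eta^2,\qquad[1-w]\lesssim\eps',\qquad[(1-w)\rho_0]\lesssim\eps'\bar a^2,\qquad\eps':=\bar\beta^2+\mu .
\end{equation}
Slow blobs now satisfy $\dot\xi^2+\xi\ddot\xi\le C_Tq^2$, and $\int\pi\le C_T\|g\|_{L^2}^2$. So $\int\tr S\le C_T$.

The only argument to be changed is the one at regular points in Lemma \ref{slow}. Since $\tau_j/t=K\beta^2\le\beta$, we still have $\rho^{\rm s}\gtrsim\bar a^2$ and $\ell(|\nabla\rho^{\rm s}|+|J^{\rm s}|)\lesssim\eps\bar a^2$. Together with $\eps^2\le2\eps'$ and \eqref{jensen}, this gives
\[
\cQ\lesssim\eps'\bar a^2/t+|\nabla^2\rho^{\rm s}|+|\nabla J^{\rm s}|+\cN^{\rm f}.
\]
After enlarging $C_0$, it suffices to improve the errors in the last three quantities of \eqref{list} to $O(\eps'\bar a^2)$. Recall that $\bar\beta^2\bar a^2=t\bar g^2$.
\begin{itemize}
\item The kernels of the blob at rest are even and have mean zero. Applied to $\rho_0$ they give $O(t\bar g^2)$, and $\rho_0-F$ is controlled by \eqref{second}.
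\item For a carrier, $\xi=10tu_j+O(t^{5/3})$ and $\dot\xi=10u_j+O(t^{2/3})$, while $t\le\beta^2$. Up to $O([F\beta^2])=O(t\bar g^2)$, which also covers $\sigma'$, its motion contributes $\ell\,\Gamma_\ell*(w\rho_0u_j)$ with $\Gamma$ odd. Removing $w$ costs $O([(1-w)\rho_0]+t[g^2])$. What remains is $O(t\bar g^2)$, because $|\nabla(\rho_0u)|\lesssim g^2$.
\item For a pair, $F\tau_j=Kt^2wg^2$. The terms containing $\partial_j$ give $O(K(\ell+\sqrt{\eps'})t\bar g^2)$, and the remainders give $O(K^2\eta^2t\bar g^2)$. Both are $O(t\bar g^2)$ for $\eta$ small.
\end{itemize}
Finally $tG_\ell*(F\ddot\tau_j)\gtrsim Kt\bar g^2$, and we conclude as before with $\eps'$ in place of $\eps$. Proposition \ref{sub} is proved.\qed

\section{The perturbation step: definitions and consistency}\label{s:pert}
For $\rho>0$ we write
\[
\Omega=\nabla\wedge J-\frac{\nabla\rho\wedge J}\rho,\qquad\Xi=\frac{(\kappa\nabla\rho,\,J)}{\sqrt\rho}=(\hbar\nabla\sqrt\rho,\Lambda).
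\]
Thus \eqref{irr} means $\Omega=0$.

\begin{defn}
A \emph{subsolution} with data $(\rho_0,J_0)$ is a triple $(\rho,J,R)$ on $Q$ such that
\begin{itemize}
\item $\rho>0$, $\int\rho(t)=\int\rho_0$, and $\rho,\nabla\rho,\nabla^2\rho,J,\nabla J$ are continuous;
\item $R$ is symmetric and l.s.c., and $R>\kappa|\Omega|I$ a.e.;
\item $\cE:=E+\frac12\int\tr R\dd x$ belongs to $L^1_{loc}([0,\infty))$;
\item \eqref{cons} holds weakly with data $(\rho_0,J_0)$ and with $\T+R$ in place of $\T$.
\end{itemize}
\end{defn}
The first condition implies that $\nabla V$, and hence $\T$, is continuous.

\begin{cor}\label{first}
Every datum \eqref{data} has a subsolution with $\cE(t)\le C_Tt^{-1/2}$ on $(0,T)$, for each $T<\infty$. For the data of Theorem \ref{main}\textup{(ii)} there is one with $\cE(t)\le C_T$.
\end{cor}
\begin{proof}
Let $t'(t)=\int_0^te^{-\alpha s}\dd s$ and $T_*=t'(\infty)$. Apply Proposition \ref{sub} with $A(t'(t))=C_\hbar e^{2\alpha t}$, and call the result $(\hat\rho,\hat J,\hat S)$. Put $\rho(t)=\hat\rho(t')$, $J(t)=e^{-\alpha t}\hat J(t')$ and
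\[
R=e^{-2\alpha t}\hat S(t')-\frac{J\otimes J+\kappa^2\nabla\rho\otimes\nabla\rho}\rho-(P(\rho)-\kappa^2\Delta\rho)I-\Sigma[\rho].
\]
The equations follow from (b). For $C_\hbar$ large, (c) gives $R>\kappa|\Omega|I$ and $\cE\le C\int\tr\hat S$. Now use (a) and (d).
\end{proof}

\begin{prop}\label{pert}
Let $(\rho,J,R)$ be a subsolution. For a.e.\ $z_0\in Q$ and every sufficiently small open cube $\cC\Subset Q$ centred at $z_0$, there are subsolutions $(\rho_k,J_k,R_k)$, equal to $(\rho,J,R)$ outside a compact subset of $\cC$, such that
\begin{gather}
\sup_t\big(\|\rho_k-\rho\|_{L^1\cap L^{\gamma+1}}+\|J_k-J\|_{L^1}+|\cE_k-\cE|\big)\to0,\label{close}\\
\Xi_k\rightharpoonup\Xi\ \text{ in }L^2(\cC),\qquad\liminf_k\|\Xi_k-\Xi\|_{L^2(\cC)}^2\ge c\,|\cC|\tr R(z_0).\label{gain}
\end{gather}
Here $c>0$ is an absolute constant.
\end{prop}

\begin{proof}
Let $R(z_0)$ be finite, with $R(z_0)>\kappa|\Omega(z_0)|I$. We distinguish two cases.
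\begin{itemize}
\item[(V)] $6\kappa|\Omega(z_0)|\ge\tr R(z_0)$. We write $\Omega(z_0)=\omega e$ with $\omega>0$, $|e|=1$, and put $r_0=0$.
\item[(W)] $6\kappa|\Omega(z_0)|<\tr R(z_0)$. We put $r_0=\frac1{12}\tr R(z_0)$. The matrix $(R-\kappa|\Omega|I)(z_0)$ has a unit eigenvector $e$ with eigenvalue at least $2r_0$.
\end{itemize}
In both cases there are $\rho_*,\eps_0>0$ such that, on every small $\cC$,
\begin{equation}\label{frozen}
2\rho_*\le\rho\le4\rho_*,\qquad R-\kappa|\Omega|I\ge r_0\,e\otimes e+\eps_0I,\qquad\kappa|\Omega-\Omega(z_0)|\le\eps_0/4 .
\end{equation}
Rotate the coordinates so that $e=e_3$, and write $x=(x',x_3)$. Choose $\varphi,\chi\in C_c^\infty(\cC;[0,1])$ with $\int\varphi^2\ge|\cC|/2$ and $\chi=1$ on $\supp\varphi$.

\smallskip
\emph{Step 1: the form of the perturbation.} Take a scalar $\Phi$, a divergence free vector field $\Psi$ and a divergence free symmetric matrix field $D$, all in $C_c^\infty(\cC)$. Define
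\begin{gather*}
\rho'=\rho+\Delta\Phi,\qquad J'=J-\nabla\partial_t\Phi+\Delta\Psi,\\
R'=R+\T-\T'+(\partial_t+\alpha)\big(\partial_t\Phi\,I-\nabla\Psi-\nabla\Psi^{T}\big)+D ,
\end{gather*}
where $\T'$ is the stress of $(\rho',J')$. If $\rho'>0$, the new triple solves the same equations. Its potential is $V'=V-\Phi$, so $R'-R$ is continuous and compactly supported in $\cC$. The main task is to ensure $R'>\kappa|\Omega'|I$.

\smallskip
\emph{Step 2: periodic profiles.} Let $0<\delta<1/8$. On $\R^2/\mathbb Z^2$ choose smooth functions $d\simeq\delta+|y|$ and $W$, with $\supp W\subset\{|y|\le\delta\}$, $0\le W\lesssim1/\delta$ and $\int W^2=1$. Let $U$ and $Z$ be the mean zero solutions of
\[
\Delta U=W^2-1,\qquad\Delta^2Z=d^{-3/2}-\int d^{-3/2}.
\]
The standard bounds on the Green functions give, uniformly for small $\delta$,
\begin{gather*}
|U|\lesssim1+|\log d|,\qquad|\nabla U|\lesssim d^{-1},\qquad\int|\nabla U|^2\simeq\log(1/\delta),\\
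\|Z\|_{C^2}\lesssim1,\qquad|\nabla^3Z|\lesssim d^{-1/2}.
\end{gather*}
From now on all profiles are evaluated at $y=\lambda x'$, where $\lambda\to\infty$ and $\delta=\delta(\lambda)\to0$. Put
\[
m=\lambda^{-1}(1+\chi d^{-3/2}),\qquad n=\lambda^{-2}(1+\chi d^{-1/2}).
\]
Then $m\to0$ in $L^\infty_tL^1_x(\cC)$ and $n\to0$ in $L^2(\cC)$. Pointwise, $n+n^2=o(m)$, and $n/d=o(m)$ on $\supp\varphi$.

The errors below are of size $m$, which is not uniformly small. We absorb them with the quantum pressure $\kappa^2\Delta\rho$, by taking
\[
\Phi=\Phi_0+\Phi_1,\qquad\Phi_1=C_1\lambda^{-5}\chi Z ,
\]
where $C_1$ is a large constant. The constants in $O(\cdot)$ may depend on the subsolution and the cut-offs, but not on $\lambda$ or $C_1$. The symbol $o(\cdot)$ refers to $\lambda\to\infty$ with $C_1$ fixed, uniformly on $\cC$.

The derivatives of $\Phi_1$ of order at most two in space are $O(C_1\lambda^{-3})$, and $\nabla\Delta\Phi_1=O(C_1n)$. Since $\chi\ge0$ is smooth, $|\nabla\chi|=O(\sqrt\chi)$. Hence $|\nabla\chi|d^{-1/2}=O(1+\chi d^{-3/2})$, and
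\[
\Delta^2\Phi_1=C_1m+o(m)+o(1).
\]

In both cases $\Phi_0,\Psi,D$ will be supported in $\supp\varphi$, and we shall have $\rho_*\le\rho'\le6\rho_*$ and
\begin{equation}\label{req}
\begin{gathered}
\nabla\Delta\Phi_0=\pp+O(n),\qquad-\nabla\partial_t\Phi_0+\Delta\Psi=\qq+O(n),\\
\Delta\Phi_0,\ \nabla\Phi_0,\ \partial_t\Phi_0,\ \nabla\Psi,\ \nabla\partial_t\Psi=O(n).
\end{gathered}
\end{equation}
Here $\pp,\qq$ are supported in $\supp\varphi$ and are $O(\min(m,1/d))$. Given this, expanding $\T'$ and $\Omega'$ yields, for large $\lambda$,
\begin{align}
R'&=R-\frac{\kappa^2\pp\otimes\pp+\qq\otimes\qq}{\rho'}+\big(\kappa^2\Delta^2\Phi_0+\partial_t^2\Phi_0+\kappa^2C_1m\big)I+D+O(m)+o(1),\label{Rp}\\
\Omega'&=\Omega+\nabla\wedge\Delta\Psi-\frac{\pp\wedge\qq}{\rho'}+O(m).\label{Op}
\end{align}

\smallskip
\emph{Step 3: vortex lines, case} (V). Put $\theta=\omega/(2\kappa\rho_*)$ and
\[
\log(1/\delta)=c_0\lambda^2/\theta,\qquad h=\exp(\theta\lambda^{-2}U).
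\]
If the absolute constant $c_0$ is small, then $\frac12\le h\le2$ for large $\lambda$. Also $h-1=O(\lambda^{-2}d^{-1/2})$ and $\nabla_yh=O(\lambda^{-2}d^{-1})$. Let $X$ be the mean zero solution of $\Delta_yX=h-\int h$. Then $X$ and $\nabla_yX$ are $O(\lambda^{-2})$, and $\nabla_y^2X=O(\lambda^{-2}d^{-1/2})$. Choose
\[
\Phi_0=\rho_*\lambda^{-2}\varphi X,\qquad\Psi=\kappa\,e\wedge\nabla\Phi_0,\qquad D=0 .
\]
Then $\rho'=\rho+\rho_*\varphi(h-1)+o(1)$, so $\rho_*\le\rho'\le6\rho_*$ and $\rho'\ge\rho_*\varphi h$. Conditions \eqref{req} hold with
\[
\pp=\rho_*\varphi\lambda\nabla_yh\perp e,\qquad\qq=\kappa\,e\wedge\pp .
\]
Moreover $\partial_t^2\Phi_0=O(m)$, $\ \Delta^2\Phi_0=\rho_*\varphi\lambda^2\Delta_yh+O(m)$, and
\[
\nabla\wedge\Delta\Psi=\kappa\,\Delta^2\Phi_0\,e-\kappa\,\partial_3\nabla\Delta\Phi_0=\kappa\,\Delta^2\Phi_0\,e+O(m).
\]
We have $\pp\wedge\qq=\kappa|\pp|^2e$ and $\kappa^2\pp\otimes\pp+\qq\otimes\qq\le\kappa^2|\pp|^2I$. So the same scalar
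\[
Y=\rho_*\varphi\lambda^2\Delta_yh-|\pp|^2/\rho'
\]
appears in both \eqref{Rp} and \eqref{Op}:
\[
R'\ge R+\kappa^2(Y+C_1m)I+O(m)+o(1),\qquad\Omega'=\Omega+\kappa Ye+O(m).
\]
Since $\rho'\ge\rho_*\varphi h$,
\[
Y\ge\rho_*\varphi h\,\lambda^2\Delta_y\log h=\rho_*\varphi h\,\theta(W^2-1)\ge-\omega/\kappa .
\]
Thus $|\Omega(z_0)+\kappa Ye|=\omega+\kappa Y$, and
\[
|\Omega'|\le|\Omega|+\kappa Y+2|\Omega-\Omega(z_0)|+O(m).
\]
The terms with $Y$ cancel in $R'-\kappa|\Omega'|I$. By \eqref{frozen},
\begin{equation}\label{cone}
R'-\kappa|\Omega'|I\ge\big(\eps_0/2+(\kappa^2C_1-C)m-o(1)\big)I ,
\end{equation}
with $C$ independent of $C_1$. Finally, for large $\lambda$ and with absolute constants,
\[
\int_\cC\frac{\kappa^2|\pp|^2+|\qq|^2}{\rho'}\simeq\kappa^2\rho_*\theta^2\lambda^{-2}\log(1/\delta)\,|\cC|\simeq\kappa\omega|\cC|\simeq|\cC|\tr R(z_0).
\]

\smallskip
\emph{Step 4: beams of waves, case} (W). Let $\delta=\lambda^{-2}$, so that $W=O(\min(m,1/d))$ on $\supp\varphi$. Put
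\[
b=\sqrt{\rho_*r_0}\,\varphi W,\qquad\vartheta=Nx_3-\kappa N^2t,\qquad\Phi_0=-\frac{b\cos\vartheta}{\kappa N^3},\qquad\Psi=0 .
\]
We take $N=N(\lambda)$ so large that every term carrying a negative power of $N$ is at most $\lambda^{-2}$. Then $\rho'=\rho+o(1)$, and \eqref{req} holds with
\[
\kappa\pp=-b\sin\vartheta\,e,\qquad\qq=b\cos\vartheta\,e .
\]
In $\kappa^2\Delta^2\Phi_0+\partial_t^2\Phi_0$ the terms of order $N$ cancel. Those of order one are multiples of $\partial_3b$, which is $O(W)=O(m)$ because $W$ does not depend on $x_3$.

With $f=r_0\lambda^{-2}\varphi^2U$ and $i,j\in\{1,2\}$, let
\[
D_{33}=(\partial_1^2+\partial_2^2)f,\qquad D_{i3}=D_{3i}=-\partial_i\partial_3f,\qquad D_{ij}=\delta_{ij}\partial_3^2f .
\]
Then $\diver D=0$ and $D=r_0\varphi^2(W^2-1)\,e\otimes e+O(m)$. We have $\pp\wedge\qq=0$ and
\[
\frac{\kappa^2\pp\otimes\pp+\qq\otimes\qq}{\rho'}=\frac{b^2}{\rho'}\,e\otimes e\le r_0\varphi^2W^2\,e\otimes e .
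\]
So \eqref{Rp} and \eqref{Op} give
\[
R'\ge R-r_0\,e\otimes e+\kappa^2C_1mI+O(m)+o(1),\qquad\Omega'=\Omega+O(m).
\]
By \eqref{frozen}, \eqref{cone} holds again. Also $\int_\cC b^2/\rho'\simeq|\cC|\tr R(z_0)$.

\smallskip
\emph{Step 5: conclusion.} Fix $C_1$ with $\kappa^2C_1\ge C$ in \eqref{cone}. Then $(\rho',J',R')$ is a subsolution for large $\lambda$. By \eqref{req},
\[
\Xi'-\Xi-(\kappa\pp,\qq)/\sqrt{\rho'}\to0\quad\text{in }L^2(\cC).
\]
The fields $\pp,\qq$ are bounded in $L^2$ and tend to zero in $L^1$. This proves \eqref{gain}.

The differences $\rho'-\rho$ and $J'-J$ are $O(m)$, and $\rho'$ is bounded on $\cC$. This gives the first two limits in \eqref{close}, and the uniform convergence of $\int(\rho')^\gamma$ and $\int|\nabla V'|^2$. Consequently
\[
2(\cE'-\cE)=\int\tr(\T'+R'-\T-R)\dd x+o(1)=3\int\partial_t^2\Phi_0\dd x+o(1).
\]
The last integral tends to zero uniformly in $t$. In case (V) it is $O(\lambda^{-4})$. In case (W) one integrates by parts twice in $x_3$.
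\end{proof}

\section{Convergence and sharpness}\label{s:conv}
\begin{thm}\label{hp}
Let $(\rho_1,J_1,R_1)$ be a subsolution and $0<\eps\le1$. There are infinitely many mass conserving FEWS $(\rho,J)$ with the same data such that $\rho>0$ a.e.\ and, for a.e.\ $t>0$,
\begin{equation}\label{near}
\|\rho(t)-\rho_1(t)\|_{L^1\cap L^{\gamma+1}}+\|J(t)-J_1(t)\|_{L^1}+|E(t)-\cE_1(t)|\le\eps .
\end{equation}
\end{thm}
\begin{proof}
Choose a continuous $\varpi>0$ on $[0,\infty)$ with $\int\varpi(1+\cE_1)\dd t<\infty$. Norms and scalar products in this proof are those of $L^2(Q,\varpi\dd x\dd t)$.

Given a subsolution, apply Vitali's covering theorem at the Lebesgue points of $\tr R$. We obtain finitely many disjoint cubes $\cC_i$ as in Proposition \ref{pert}, with centres $z_i=(t_i,x_i)$, such that $\varpi\ge\varpi(t_i)/2$ on $\cC_i$ and
\[
\sum_i\varpi(t_i)|\cC_i|\tr R(z_i)\ge\frac12\int_Q\varpi\tr R .
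\]
We perturb in all these cubes at once. By induction this gives subsolutions $(\rho_n,J_n,R_n)$ such that
\begin{enumerate}
\item the quantity in \eqref{close}, computed between steps $n$ and $n+1$, is at most $2^{-n}\eps$;
\item $|\langle\Xi_{n+1}-\Xi_n,\Xi_j\rangle|\le2^{-n}$ for $j\le n$;
\item $\|\Xi_{n+1}-\Xi_n\|^2\ge c\int_Q\varpi\tr R_n$;
\item $\rho_{n+1}\ge(1-2^{-n})\rho_n$ outside a set of measure $2^{-n}$.
\end{enumerate}
Property (4) is possible because $\rho_n$ is bounded below on the cubes.

By (1), $\|\Xi_n\|^2\le2\int\varpi(1+\cE_1)$. By (2), $\|\Xi_{n+1}\|^2\ge\|\Xi_n\|^2-2^{1-n}$. So the norms converge. For $k>n$, (2) also gives
\[
\|\Xi_k-\Xi_n\|^2\le\|\Xi_k\|^2-\|\Xi_n\|^2+2^{2-n}.
\]
Hence $\Xi_n$ converges strongly. By (3) and $R_n>\kappa|\Omega_n|I$, both $R_n$ and $\Omega_n$ tend to zero in $L^1((0,T)\times\R^3)$ for each $T$.

By (1), $\rho_n\to\rho$ in $L^1\cap L^{\gamma+1}$ and $J_n\to J$ in $L^1$, uniformly in time. So $\sqrt{\rho_n}$ and $\nabla V_n$ converge in $L^2$, and the limit of $\Xi_n$ is $(\hbar\nabla\sqrt\rho,\Lambda)$ with $J=\sqrt\rho\,\Lambda$. All nonlinear terms of $\T$ converge in $L^1((0,T)\times\R^3)$. Thus \eqref{cons} holds with the given data. Passing to the limit in
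\[
\nabla\wedge J_n-2\nabla\sqrt{\rho_n}\wedge\Lambda_n=\Omega_n
\]
gives \eqref{irr} for a.e.\ $t$. Since $\cE_n\to E$ in $L^1(0,T)$, (1) gives \eqref{near}. By (4) and the Borel--Cantelli lemma, $\rho>0$ a.e.

Suppose that only finitely many solutions had these properties. Applying the construction with smaller and smaller $\eps$, we would find one satisfying \eqref{near} with $\eps=0$. It would equal $(\rho_1,J_1)$ and have energy $\cE_1$. This is impossible because $R_1>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (i) and (ii) follow from Corollary \ref{first} and Theorem \ref{hp}.

For (iii), fix a nonzero $\chi\ge0$ in $C_c^\infty(\R^3)$ and let
\[
\rho_0=\chi^2,\qquad J_0=\chi^2\sum_{k\ge1}k^{-2}\cos(2^kx_1)\,e_2 .
\]
For $N=2^k$ put $B_N=-N^{-1}\chi\sin(Nx_1)e_3$ and $\zeta_N=\nabla\wedge B_N$. Then
\[
\int J_0\cdot\zeta_N=\frac1{2k^2}\int\chi^3+O(N^{-1}).
\]
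Let $(\rho,J)$ be any FEWS with this datum. By \eqref{irr}, for a.e.\ $t$,
\[
\Big|\int J(t)\cdot\zeta_N\Big|=\Big|\int2(\nabla\sqrt\rho\wedge\Lambda)\cdot B_N\Big|\le CN^{-1}E(t).
\]
Since $\diver\zeta_N=0$, the multiples of $I$ in $\T$ drop out when \eqref{cons} is tested with $\zeta_N$. So for a.e.\ $t\le1$,
\[
\Big|e^{\alpha t}\int J(t)\cdot\zeta_N-\int J_0\cdot\zeta_N\Big|\le CN\int_0^tE(s)\dd s .
\]
Suppose $E(t)=O(t^{-\theta})$ with $\theta<1/2$. Choosing such a time $t$ in $(N^{-2},2N^{-2})$ gives $k^{-2}\le C(N^{2\theta-1}+N^{-1})$. This is false for large $k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} P. Antonelli, \emph{Remarks on the derivation of finite energy weak solutions to the QHD system}, Proc. Amer. Math. Soc. 149 (2021), 1985--1997.
\bibitem{AM1} P. Antonelli, P. Marcati, \emph{On the finite energy weak solutions to a system in Quantum Fluid Dynamics}, Comm. Math. Phys. 287 (2009), 657--686; arXiv:0802.0846.
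\bibitem{AM2} P. Antonelli, P. Marcati, \emph{The quantum hydrodynamics system in two space dimensions}, Arch. Ration. Mech. Anal. 203 (2012), 499--527.
\bibitem{AMZ1} P. Antonelli, P. Marcati, H. Zheng, \emph{Genuine hydrodynamic analysis to the 1-D QHD system: existence, dispersion and stability}, Comm. Math. Phys. 383 (2021).
\bibitem{AMZ2} P. Antonelli, P. Marcati, H. Zheng, \emph{An intrinsically hydrodynamic approach to multidimensional QHD systems}, arXiv:1912.05448.
\bibitem{AMZ3} P. Antonelli, P. Marcati, H. Zheng, \emph{The time-relaxation limit for weak solutions to the quantum hydrodynamics system}, arXiv:2412.16800.
\bibitem{DaS} S. Daneri, L. Sz\'ekelyhidi Jr., \emph{Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations}, arXiv:1603.09714.
\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi Jr., \emph{The Euler equations as a differential inclusion}, Ann. of Math. 170 (2009), 1417--1436.
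\bibitem{DFM} D. Donatelli, E. Feireisl, P. Marcati, \emph{Well/ill posedness for the Euler-Korteweg-Poisson system and related problems}, arXiv:1408.5063.
\bibitem{F} R. P. Feynman, \emph{Application of quantum mechanics to liquid helium}, Progr. Low Temp. Phys. 1 (1955), 17--53.
\bibitem{IK} J. H. Irving, J. G. Kirkwood, \emph{The statistical mechanical theory of transport processes. IV}, J. Chem. Phys. 18 (1950), 817--829.
\bibitem{M} E. Madelung, \emph{Quantentheorie in hydrodynamischer Form}, Z. Phys. 40 (1927), 322--326.
\bibitem{MS} P. Markowich, J. Sierra, \emph{Non-uniqueness of weak solutions of the Quantum-Hydrodynamic system}, arXiv:1805.04161.
\bibitem{MoS} S. Modena, L. Sz\'ekelyhidi Jr., \emph{Non-uniqueness for the transport equation with Sobolev vector fields}, arXiv:1712.03867.
\bibitem{N} H.-M. Nguyen, \emph{Some new characterizations of Sobolev spaces}, J. Funct. Anal. 237 (2006), 689--720.
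\bibitem{RdF} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. 106 (1984), 533--547.
\bibitem{W} E. Wiedemann, \emph{Existence of weak solutions for the incompressible Euler equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 727--730.
\bibitem{Y} C. Yu, \emph{Finite-energy weak solutions to the quantum isothermal Euler system via a logarithmic Schr\"odinger approximation}, arXiv:2604.20132.
\bibitem{Z} H. Zheng, \emph{Large-norm solutions and the relaxation-time limit for quantum hydrodynamics on the two-dimensional torus}, arXiv:2602.21804.
\end{thebibliography}
\end{document}
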